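\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\BZ{\mathbb{Z}}
\def\BN{\mathbb{N}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sF{\mathsf{F}}
\def\sT{\mathsf{T}}
\def\sX{\mathsf{X}}
\def\sZ{\mathsf{Z}}
\def\oC{\overline{\mathsf{C}}}
\def\add{\operatorname{add}}
\def\End{\operatorname{End}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Mutation without functorial finiteness]{Mutation without functorial finiteness in Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen proved that a weakly $d$-cluster tilting subcategory of the higher cluster category of type $A_\infty$ has at most $d$ mutations at each indecomposable object. We determine the possible numbers of mutations in arbitrary Hom-finite $(d+1)$-Calabi-Yau triangulated categories. We assume that there are no loops at the object, a condition which is needed even for $d$-cluster tilting subcategories.

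Let $m$ be the number of mutations, and let $r$ be the number of those which can be reached by exchange triangles. If $r \geq d-2$, then $m = r \leq d$. If $r \leq d-3$, then $m$ can be any cardinal $\geq r$. So the bound $d$ holds in every category when $d \leq 2$, while there is no bound at all when $d \geq 3$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper finds all possible numbers of mutations of a weakly $d$-cluster tilting subcategory at an object without loops. The answer has a sharp threshold. If at least $d-2$ mutations come from exchange triangles, then {\em all} mutations do, and there are at most $d$. Below the threshold, the number of further mutations is {\em arbitrary}.

Here is the setting. In a triangulated category $\sC$ with suspension $\Sigma$, write $\sC^i(x,y) = \sC(x,\Sigma^i y)$. The category is $(d+1)$-Calabi-Yau if there are natural isomorphisms $\sC^i(x,y) \cong \sC^{d+1-i}(y,x)^\vee$, where $\vee$ denotes the vector space dual. In this case the relation
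\[
  \sC^1(x,y) = \cdots = \sC^d(x,y) = 0
\]
is symmetric, and we call $x$ and $y$ {\em compatible} if it holds. A subcategory $\sT$ is {\em weakly $d$-cluster tilting} if it consists precisely of the objects compatible with all of $\sT$. It is {\em $d$-cluster tilting} if, in addition, every object has a left and a right $\sT$-approximation. These notions go back to Iyama \cite{I}. We index them as in \cite{HJ}, so our $d$ is the $n-1$ of \cite{IY}.

Iyama and Yoshino showed that a $d$-cluster tilting subcategory has exactly $d$ mutations at an indecomposable object without loops \cite[thm.\ 5.9]{IY}. With loops there can be infinitely many, already for $d=2$; see \cite[thms.\ 9.3 and 10.2]{IY}. Holm and J\o rgensen \cite{HJ} treated weakly $d$-cluster tilting subcategories of the category generated by one $(d+1)$-spherical object. Using arcs in the $\infty$-gon, they showed that the number of mutations is at most $d$ and takes all the values $0,\ldots,d$. We will see how much of this is true in general.

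\begin{Definition}
\label{def:blanket}
Throughout, $k$ is an algebraically closed field, $d \geq 1$ is an integer, and $\sC$ is a $k$-linear, Hom-finite, Krull-Schmidt, $(d+1)$-Calabi-Yau triangulated category. We let $\sT$ be a weakly $d$-cluster tilting subcategory, $t \in \sT$ an indecomposable object, and $\sD$ the additive closure of the other indecomposable objects of $\sT$.

A {\em complement} is an indecomposable object $x$ such that $\add(\sD,x)$ is weakly $d$-cluster tilting. A {\em mutation of $\sT$ at $t$} is a complement not isomorphic to $t$. The number of mutations, up to isomorphism, is denoted by $m$.
\end{Definition}

\begin{Definition}
\label{def:sequence}
If a complement $x$ has a right $\sD$-approximation, then a minimal one gives an {\em exchange triangle} $x' \to b \to x \to \Sigma x'$. We will show that $x'$ is again a complement, and call it the {\em predecessor} of $x$. {\em Successors} are defined dually.

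Starting from $t_0 = t$ and taking predecessors and successors for as long as they exist gives the {\em exchange sequence} $(t_j)_{j \in J}$, indexed by an interval $J \subseteq \BZ$. It {\em terminates} if $J \neq \BZ$. The mutations which occur in it are {\em reachable}, and their number, up to isomorphism, is denoted by $r$.

We say that $\sT$ has {\em no loops at $t$} if, for $a,b \in J$ with $0 \leq a-b \leq d-1$, each non-invertible morphism $t_a \to t_b$ factors through an object of $\sD$.
\end{Definition}

For $d$-cluster tilting subcategories this is the condition of Iyama and Yoshino; see Remark \ref{rmk:loops}. Our main results are the following.

\medskip

{\bf Theorem A. }
{\em Suppose that $\sT$ has no loops at $t$ and that $r \geq d-2$. Then $m = r \leq d$, and the only weakly $d$-cluster tilting subcategories containing $\sD$ are the $\add(\sD,t_j)$.

Moreover, $m = d$ if and only if the exchange sequence does not terminate. If $\sT$ is $d$-cluster tilting, then the sequence does not terminate and the inequality $r \geq d-2$ is automatic.}

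{\bf Theorem B. }
{\em Let $0 \leq r \leq d-3$ and let $m \geq r$ be any cardinal. There exist $\sC$, $\sT$, $t$ such that $\sT$ has no loops at $t$ and has precisely $m$ mutations at $t$, of which precisely $r$ are reachable.

The category $\sC$ is algebraic and generated by $(d+1)$-spherical objects. All complements are spherical, and non-isomorphic complements $x$, $y$ satisfy $\sC(x,y) = 0$ and $\sum_{i=1}^d \dim_k \sC^i(x,y) = 1$.}

{\bf Theorem C. }
{\em A pair $(r,m)$, with $r \geq 0$ an integer and $m$ a cardinal, arises from some $\sC$, $\sT$, $t$ with no loops at $t$ if and only if
\[
  d-2 \leq r = m \leq d
  \qquad \mbox{or} \qquad
  r \leq d-3 \;\mbox{ and }\; m \geq r.
\]
In particular, the bound $m \leq d$ holds for all such $\sC$, $\sT$, $t$ if and only if $d \leq 2$.}

\medskip

Two further theorems come out of the proofs. The first needs no assumption on loops. The second shows that Theorem B is one instance of a more general freedom.

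\medskip

{\bf Theorem D. }
{\em An exchange sequence which terminates has at most $d$ terms. If $d=1$, or if $d=2$ and the exchange sequence terminates, then $m = r \leq 1$.}

{\bf Theorem E. }
{\em Let $d \geq 3$ and let $G$ be any non-empty simple graph. There exist $\sC$, a subcategory $\sF$, and pairwise non-isomorphic indecomposable objects $x_i \notin \sF$, one for each vertex $i$ of $G$, with the following property. The weakly $d$-cluster tilting subcategories containing $\sF$ are precisely the $\add(\sF, x_i \mid i \in S)$ where $S$ is a maximal independent set of $G$.}

\medskip

If $G$ is a star, then the object at the centre can be replaced by all the objects at the leaves together. In the category of \cite{HJ}, one indecomposable object can only be replaced by one other \cite[lem.\ 3.6(i)]{HJ}.

We close with some comments on earlier work and on scope. The mechanism of exchange triangles is that of \cite{IY}, and the case of Theorem A where $\sT$ is $d$-cluster tilting is their result. Complements in higher cluster categories of finite rank are counted in \cite{W} and \cite{ZZ}; see also \cite{G}. Other categories of type $A_\infty$ are studied in \cite{IT} and, for $d=1$, in \cite{CKP}. The case $d=1$ of our results uses only standard arguments. The idea of obstructing mutation by a left and a right fountain comes from the proof of \cite[thm.\ B]{HJ}; we apply it to infinitely many spherical objects at once.

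Two questions are not settled here. We do not know whether Theorem B can be realised in a category which is finitely generated or has a $d$-cluster tilting subcategory. And for $d=2$, we do not determine which numbers occur when there are loops and the exchange sequence does not terminate.

Section \ref{sec:exchange} sets up exchange triangles. Section \ref{sec:long} studies exchange sequences with at least $d-1$ terms and proves Theorem D. Section \ref{sec:fountains} constructs fountains from a spherical object, and Section \ref{sec:graphs} uses them to prove Theorem E. Theorems A, B, and C are proved in Section \ref{sec:proofs}.

\begin{Notation}
Subcategories are full and closed under isomorphisms, finite direct sums, and direct summands. By $\oC(x,y)$ we denote $\sC(x,y)$ modulo the morphisms which factor through an object of $\sD$.

A morphism is {\em radical} if none of its components between indecomposable summands is invertible. Recall that in a triangle $x \stackrel{f}{\to} y \stackrel{g}{\to} z \to \Sigma x$, the morphism $g$ is right minimal if and only if $f$ is radical, and $f$ is left minimal if and only if $g$ is radical. The {\em dual} of a statement is obtained by applying it to $\sC^{\mathrm{op}}$.
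\end{Notation}

\section{Exchange triangles}
\label{sec:exchange}

\begin{Remark}
Let $\sZ$ be the subcategory of objects compatible with all of $\sD$. It is closed under extensions. A complement $x$ belongs to $\sZ$ but not to $\sD$, and the objects of $\sZ$ compatible with $x$ are precisely those of $\add(\sD,x)$. In particular, non-isomorphic complements are not compatible.
\end{Remark}

\begin{Lemma}
\label{lem:universal}
Let $x$ be a complement and let $z \in \sZ$. There is a triangle
\[
  z \stackrel{\iota}{\longrightarrow} e \stackrel{\varphi}{\longrightarrow} x^n \longrightarrow \Sigma z
\]
with $e \in \sZ$, $\sC^1(x,e) = 0$, and $\varphi$ radical. Each morphism from an object of $\sD$ to $x^n$ factors through $\varphi$, and $n>0$ if and only if $\sC^1(x,z) \neq 0$.

If $\sC^i(x,z) = 0$ for $2 \leq i \leq d$, then $e \in \add(\sD,x)$.
\end{Lemma}

\begin{proof}
Complete a minimal right $\add(x)$-approximation $x^n \to \Sigma z$ to a triangle. Minimality makes $\varphi$ radical. The approximation property and $\sC^1(x,x)=0$ give $\sC^1(x,e)=0$. The factorisation property follows from $\sC^1(\sD,z)=0$. Under the last hypothesis, the long exact sequence shows that $e$ is compatible with $x$.
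\end{proof}

\begin{Lemma}
\label{lem:exchange}
Let $x$ be a complement with an exchange triangle $x' \to b \to x \stackrel{\delta}{\to} \Sigma x'$.
\begin{enumerate}
\item[(i)] The object $x'$ is indecomposable and belongs to $\sZ$ but not to $\sD$. The morphism $x' \to b$ is a minimal left $\sD$-approximation.
\item[(ii)] For $z \in \sZ$ and $1 \leq i \leq d-1$, composition with $\delta$ induces isomorphisms
\begin{align*}
  \oC(x',z) &\cong \sC^1(x,z), & \sC^i(x',z) &\cong \sC^{i+1}(x,z), \\
  \oC(z,x) &\cong \sC^1(z,x'), & \sC^i(z,x) &\cong \sC^{i+1}(z,x').
\end{align*}
\item[(iii)] The object $x'$ is a complement.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The approximation property gives $\sC^1(\sD,x')=0$. For $2 \leq i \leq d$, the space $\sC^i(\sD,x')$ sits between $\sC^{i-1}(\sD,x)=0$ and $\sC^i(\sD,b)=0$. Hence $x' \in \sZ$.

The morphism $x' \to b$ is a left $\sD$-approximation because $\sC^1(x,\sD)=0$, and it is minimal because $b \to x$ is radical. It is also radical itself, so $x'$ has no non-zero summand in $\sD$. Clearly $x' \neq 0$. If $x' = y_1 \oplus y_2$, then $x$ is the direct sum of the cones of the minimal left $\sD$-approximations of $y_1$ and $y_2$. One of these cones vanishes, so the corresponding $y_i$ is in $\sD$ and hence zero.

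(ii) Use the long exact sequences, the compatibility of $b$ with $z$, and the two approximation properties.

(iii) Two applications of (ii) give $\sC^i(x',x') \cong \sC^i(x,x) = 0$ for $1 \leq i \leq d$. It remains to show that each $z \in \sZ$ compatible with $x'$ is in $\add(\sD,x')$.

By (ii) we have $\sC^i(x,z)=0$ for $2 \leq i \leq d$ and $\oC(z,x)=0$. So the triangle of Lemma \ref{lem:universal} has $e \in \add(\sD,x)$. Let $p : e \to x$ be any morphism. Then $p\iota$ factors as $z \to b' \to x$ with $b' \in \sD$, and $z \to b'$ factors through $\iota$ since $\sC^1(x,b')=0$. This gives a morphism $q : e \to b' \to x$ with $q\iota = p\iota$. Now $q$ is radical, and $p-q$ factors through the radical morphism $\varphi$. Hence $p$ is radical.

It follows that $x$ is not a summand of $e$. So $e \in \sD$ and $\varphi$ is a right $\sD$-approximation of $x^n$. Therefore $z$ is the direct sum of $(x')^n$ and an object of $\sD$.
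\end{proof}

\begin{Remark}
\label{rmk:shift}
The lemma and its dual justify Definition \ref{def:sequence}, and they show that $x'$ is the predecessor of $x$ if and only if $x$ is the successor of $x'$. Iterating part (ii) gives
\begin{equation}
\label{equ:shift}
  \sC^i(t_a,z) \cong \sC^{i+h}(t_{a+h},z)
\end{equation}
for $z \in \sZ$, whenever $a, a+h \in J$ and $i, i+h \in \{1,\ldots,d\}$. In particular,
\begin{equation}
\label{equ:nonzero}
  \sC^{a-b}(t_a,t_b) \cong \sC^1(t_{b+1},t_b) \neq 0
  \qquad \mbox{for } a,b \in J \mbox{ with } 1 \leq a-b \leq d.
\end{equation}
So terms at a distance between $1$ and $d$ are not isomorphic.

Note also that if $x$ and $\Sigma x$ are both complements, then $x$ is the predecessor of $\Sigma x$. Indeed, $\sC(\sD,\Sigma x)=0$, so $0 \to \Sigma x$ is a right $\sD$-approximation.
\end{Remark}

The next proof uses an argument of Dehy and Keller \cite{DK}.

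\begin{Lemma}
\label{lem:recognition}
Let $x$, $y$ be non-isomorphic complements with $\sC^i(x,y)=0$ for $2 \leq i \leq d$. Then $x$ has a predecessor, and it is isomorphic to $y$.
\end{Lemma}

\begin{proof}
As $x$ and $y$ are not compatible, $\sC^1(x,y) \neq 0$. So Lemma \ref{lem:universal} gives a triangle $y \stackrel{\iota}{\to} e \stackrel{\varphi}{\to} x^n \to \Sigma y$ with $n>0$ and $e \in \add(\sD,x)$.

Let $g : e \to x^n$ be any morphism. Since $\sC^1(y,y)=0$, we can write $g\iota = \varphi h$. Since $\sC^1(x,e)=0$, we can write $h = h_1\iota$. Then $(g-\varphi h_1)\iota = 0$, so $g = \varphi h_1 + h_2\varphi$ for some $h_2$, and $g$ is radical.

Hence $e \in \sD$ and $\varphi$ is a right $\sD$-approximation. Thus $x$ has a predecessor $x'$, and $(x')^n$ is a summand of the indecomposable object $y$.
\end{proof}

\section{Long exchange sequences}
\label{sec:long}

\begin{Lemma}
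\label{lem:Nakayama}
Let $x$ be a complement and let $\psi : f \to x$ be a radical morphism with $f \in \add(\sD,x)$. If each morphism from an object of $\sD$ to $x$ factors through $\psi$, then $x$ has a right $\sD$-approximation.
\end{Lemma}

\begin{proof}
Write $f = b \oplus x^n$ with $b \in \sD$, and let $N$ be the radical of $\End(x)$. For $b' \in \sD$, the morphisms which factor through $\add(b)$ form an $\End(x)$-submodule $L$ of $\sC(b',x)$. The hypothesis gives $\sC(b',x) = L + N \cdot \sC(b',x)$, so $\sC(b',x) = L$ by Nakayama's lemma. A right $\add(b)$-approximation of $x$, which exists by Hom-finiteness, is therefore a right $\sD$-approximation.
\end{proof}

The threshold in Theorem A comes from the following construction. One term of the exchange sequence is used twice, so $d-1$ terms suffice to remove extensions in all $d$ degrees.

\begin{Construction}
\label{con:resolution}
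Suppose $|J| \geq d-1$. Let $x_0, \ldots, x_c$ be consecutive terms of the exchange sequence, where $c = \max(d-2,0)$, and let $z \in \sZ$. Lemma \ref{lem:universal} gives a triangle
\begin{equation}
\label{equ:first}
  z \to e_1 \to x_0^{n_1} \to \Sigma z.
\end{equation}
For $i = 2,\ldots,d$ in turn, the dual lemma applied to $x_{d-i}$ and $e_{i-1}$ gives a triangle
\begin{equation}
\label{equ:later}
  x_{d-i}^{n_i} \to e_i \to e_{i-1} \to \Sigma x_{d-i}^{n_i}
\end{equation}
with $e_i \in \sZ$ and $\sC^1(e_i,x_{d-i})=0$. Here $n_i>0$ only if $\sC^1(e_{i-1},x_{d-i}) \neq 0$.

We claim that $\sC^\ell(x_0,e_i)=0$ for $1 \leq \ell \leq i$. This is clear for $i=1$, so let $i \geq 2$. For $\ell = i$, equation \eqref{equ:shift} gives
\[
  \sC^i(x_0,e_i) \cong \sC^d(x_{d-i},e_i) \cong \sC^1(e_i,x_{d-i})^\vee = 0.
\]
For $\ell<i$, it gives $\sC^\ell(x_0,x_{d-i}) \cong \sC^{\ell+d-i}(x_{d-i},x_{d-i}) = 0$, and the claim follows from \eqref{equ:later} by induction.

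In particular, $e_d$ is compatible with $x_0$, so $e_d \in \add(\sD,x_0)$.
\end{Construction}

\begin{Proposition}
\label{pro:extend}
Suppose $|J| \geq d-1$, and let $a \in J$ and $z \in \sZ$. If $\sC^1(t_a,z) \neq 0$, then $a-1 \in J$. If $\sC^1(z,t_a) \neq 0$, then $a+1 \in J$.
\end{Proposition}

\begin{proof}
The two statements are dual, and we prove the first. Assume $a-1 \notin J$. Then $a$ is the least element of $J$, so Construction \ref{con:resolution} can be performed with $x_0 = t_a$, and we get $n_1>0$. Consider the composition
\[
  e_d \to \cdots \to e_1 \to x_0^{n_1} \to x_0,
\]
where the last morphism is a projection. It is radical because $e_1 \to x_0^{n_1}$ is. The functor $\sC(b,-)$ with $b \in \sD$ sends each factor to a surjection, because $\sC^1(b,\sZ)=0$. By Lemma \ref{lem:Nakayama}, the object $t_a$ has a predecessor. This is a contradiction.
\end{proof}

{\bf Proof of Theorem D. }
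Suppose that $|J| \geq d+1$ and that $J$ has a least element $a$. Then $a+d \in J$, and
\[
  \sC^1(t_a,t_{a+d}) \cong \sC^d(t_{a+d},t_a)^\vee \neq 0
\]
by \eqref{equ:nonzero}. This contradicts Proposition \ref{pro:extend}. Dually, $J$ has no greatest element. So $J = \BZ$ or $|J| \leq d$.

If $d=1$, then Lemma \ref{lem:recognition} shows that any mutation is the predecessor of $t$.

Let $d=2$, suppose $J \neq \BZ$, and let $t_a$ be the first term. For a complement $y \not\cong t_a$, Proposition \ref{pro:extend} gives $\sC^1(t_a,y)=0$, that is, $\sC^2(y,t_a)=0$. By Lemma \ref{lem:recognition}, the object $y$ is the successor of $t_a$. So there are at most two complements, and all are terms of the exchange sequence.
\hfill $\Box$

The next lemma is well known, at least for $d=1$; see \cite[prop.\ 2.23]{SR}.

\begin{Lemma}
\label{lem:strong}
If $\sT$ is $d$-cluster tilting, then $J = \BZ$.
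\end{Lemma}

\begin{proof}
Since $\sC$ has a Serre functor, it has Auslander-Reiten triangles \cite{RV}, so there is a right almost split morphism $y \to t$. Its composition with a right $\sT$-approximation of $y$ satisfies the hypotheses of Lemma \ref{lem:Nakayama}. So $t$, and hence each object of $\sT$, has a right $\sD$-approximation. By composing approximations, so does each object of $\sC$. Left approximations are dual.
\end{proof}

\begin{Lemma}
\label{lem:period}
Suppose that $\sT$ has no loops at $t$.
\begin{enumerate}
\item[(i)] If $J = \BZ$, then $t_{a+d} \cong t_{a-1}$ for all $a$, and $r=d$. Otherwise $r = |J|-1 \leq d-1$.
\item[(ii)] Each non-invertible morphism between two terms of the exchange sequence factors through an object of $\sD$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $J = \BZ$. For $2 \leq i \leq d$, equation \eqref{equ:shift} and Lemma \ref{lem:exchange}(ii) give
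\[
  \sC^i(t_a,t_{a+d})^\vee \cong \sC^{d+1-i}(t_{a+d},t_a) \cong \sC^1(t_{a+i},t_a) \cong \oC(t_{a+i-1},t_a).
\]
The last space is zero, since there are no loops and $t_{a+i-1} \not\cong t_a$. Lemma \ref{lem:recognition} now gives $t_{a+d} \cong t_{a-1}$. The values of $r$ follow from \eqref{equ:nonzero} and Theorem D.

(ii) For $1 \leq b-a \leq d$ we have
\[
  \oC(t_a,t_b) \cong \sC^1(t_{a+1},t_b) \cong \sC^{b-a}(t_b,t_b) = 0.
\]
The pairs with $0 \leq a-b \leq d-1$ are covered by the hypothesis. By (i), this accounts for all pairs of terms up to isomorphism.
\end{proof}

\begin{Proposition}
\label{pro:exhaust}
If $\sT$ has no loops at $t$ and $|J| \geq d-1$, then $\sZ = \add(\sD, t_j \mid j \in J)$.
\end{Proposition}

\begin{proof}
Denote the right hand side by $\sX$. Clearly $\sX \subseteq \sZ$.

We first show that $\sX$ is closed under extensions. Let $u \to v \to w \stackrel{\theta}{\to} \Sigma u$ be a triangle with $u,w \in \sX$. By the octahedral axiom and induction on the number of summands, we may assume that $w$ is indecomposable. We may also assume $\theta \neq 0$, so $w = t_a$ for some $a$.

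By Proposition \ref{pro:extend} there is an exchange triangle $t_{a-1} \to b \to t_a \stackrel{\delta}{\to} \Sigma t_{a-1}$. By Lemma \ref{lem:exchange}(ii) we have $\theta = \Sigma g \circ \delta$ for a morphism $g : t_{a-1} \to u$ which does not factor through $\sD$. By Lemma \ref{lem:period}(ii), some component of $g$ is invertible. So $g$ is the inclusion of a summand, $u \cong t_{a-1} \oplus u'$, and $v \cong b \oplus u'$ is in $\sX$.

Now let $z \in \sZ$ and perform Construction \ref{con:resolution}. We know that $e_d \in \sX$. Suppose that $i \geq 2$ and $e_i \in \sX$; we show $e_{i-1} \in \sX$. This is clear if $n_i=0$. Otherwise Proposition \ref{pro:extend} shows that $y = x_{d-i}$ has a successor, with exchange triangle $y \to b \to y^+ \to \Sigma y$. The homotopy pushout $v$ of $y^{n_i} \to e_i$ and $y^{n_i} \to b^{n_i}$ sits in triangles
\[
  e_i \to v \to (y^+)^{n_i} \to \Sigma e_i,
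  \qquad
  b^{n_i} \to v \to e_{i-1} \to \Sigma b^{n_i}.
\]
The first gives $v \in \sX$. The second splits since $e_{i-1} \in \sZ$. Hence $e_{i-1} \in \sX$.

We arrive at $e_1 \in \sX$. If $n_1=0$, then $z \cong e_1$. Otherwise $x_0$ has a predecessor by Proposition \ref{pro:extend}, and the dual argument applied to \eqref{equ:first} gives $z \in \sX$.
\end{proof}

\begin{Remark}
\label{rmk:loops}
This remark is not used in the proofs. Let $\sT$ be $d$-cluster tilting, so $J = \BZ$. Lemma \ref{lem:exchange}(ii) gives
\[
  \oC(t_a,t_b) \cong \sC^1(t_{a+1},t_b) \cong \oC(t_{a+1},t_{b+1}),
\]
so the absence of loops can be tested on the morphisms $t \to t_{-j}$. By Lemma \ref{lem:period}(ii), it means that the right $\sD$-approximation of $t$ is right almost split in $\sT$, and that the right $\sD$-approximations of $t_{-1},\ldots,t_{-d}$ are right $\sT$-approximations. Equivalently, $t$ is not a summand of a middle term of its Auslander-Reiten $(d+3)$-angle. This is the condition of \cite{IY}.

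The same isomorphism and \eqref{equ:nonzero} show that there are no loops if $\sum_{i=1}^d \dim_k \sC^i(x,y) \leq 1$ for all complements $x$, $y$. This holds in the category of \cite{HJ} by the formulas in the proof of \cite[prop.\ 1.8]{HJ}. So Theorem A contains \cite[thm.\ A]{HJ}.
\end{Remark}

\section{Fountains of a spherical object}
\label{sec:fountains}

In this section only $\sC$ is fixed. An object $e$ is {\em spherical} if $\sC^i(e,e)$ is $1$-dimensional for $i=0,d+1$ and zero otherwise. We transfer the fountains of \cite{HJ} to $\sC$ and determine which objects of $\sC$ are compatible with them.

\begin{Construction}
Let $e$ be spherical. Starting from $u_0=0$ and $u_1=e$, we construct objects $u_j$ and triangles
\begin{equation}
\label{equ:fan}
  u_j \to u_{j+1} \to \Sigma^{-jd}e \stackrel{\gamma_j}{\longrightarrow} \Sigma u_j
  \qquad (j \geq 0)
\end{equation}
such that, for $j \geq 1$,
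\begin{equation}
\label{equ:fanHom}
  \dim_k \sC^i(e,u_j) =
  \begin{cases} 1 & \mbox{for } i = 0,\ jd+1, \\ 0 & \mbox{otherwise.} \end{cases}
\end{equation}
Given $u_j$ with $j \geq 1$, let $\gamma_j$ be a non-zero element of $\sC^{jd+1}(e,u_j)$. The space $\sC^i(e,\Sigma^{-jd}e)$ is non-zero only for $i = jd$ and $i = (j+1)d+1$. The connecting map to $\sC^{i+1}(e,u_j)$ is bijective in the first case and zero in the second. So \eqref{equ:fanHom} holds for $u_{j+1}$.

The triangles \eqref{equ:fan} show that for every object $z$,
\begin{equation}
\label{equ:estimate}
  \dim_k \sC^i(u_j,z) \leq \sum_{\ell=0}^{j-1} \dim_k \sC^{i+\ell d}(e,z).
\end{equation}
\end{Construction}

\begin{Lemma}
\label{lem:fan}
\begin{enumerate}
\item[(i)] We have $\End(u_j)=k$ for $j \geq 1$, and $u_j$ is compatible with $u_{j'}$ for all $j$, $j'$.
\item[(ii)] Let $z$ have no $u_j$ with $j \geq 1$ as a summand. Then $z$ is compatible with all the $u_j$ if and only if $\sC^i(e,z)=0$ for all $i \geq 1$.
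\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Take $z = u_{j'}$ with $j' \geq j$ and $0 \leq i \leq d$ in \eqref{equ:estimate}. Since $i+\ell d < j'd+1$, the only non-zero summand is the one with $i=\ell=0$.

(ii) ``If'' follows from \eqref{equ:estimate}. Conversely, let $z$ be compatible with all the $u_j$. Then $\sC^i(e,z)=0$ for $1 \leq i \leq d$. For $j \geq 1$ and $2 \leq i \leq d$, the exact sequence
\[
  \sC^{i-1}(u_j,z) \to \sC^{jd+i}(e,z) \to \sC^i(u_{j+1},z)
\]
shows that the middle term is zero. It remains to consider degree $jd+1$.

Assume that $\psi : \Sigma^{-jd-1}e \to z$ is non-zero. Since $\sC^1(u_{j+1},z)=0$, we have $\psi = \varphi \circ \Sigma^{-1}\gamma_j$ for some $\varphi : u_j \to z$. A shift of the triangle \eqref{equ:fan} with index $j-1$ contains the morphisms
\[
  \Sigma^{-d-1}u_j \stackrel{p}{\longrightarrow} \Sigma^{-jd-1}e \longrightarrow \Sigma^{-d}u_{j-1}.
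\]
Since $\sC^d(u_{j-1},z)=0$, we have $\psi p \neq 0$. By Serre duality there is $\chi : z \to u_j$ with $\chi\psi p \neq 0$. Then $\chi\varphi$ is a non-zero element of $\End(u_j)=k$. So $u_j$ is a summand of $z$, a contradiction.
\end{proof}

\begin{Proposition}
\label{pro:window}
Let $s$ be spherical and let $p \leq q$ be integers. The thick subcategory generated by $s$ contains a subcategory $\sF(s,p,q)$ with the following properties.
\begin{enumerate}
\item[(i)] Any two objects of $\sF(s,p,q)$ are compatible.
\item[(ii)] An indecomposable object $z \notin \sF(s,p,q)$ of $\sC$ is compatible with $\sF(s,p,q)$ if and only if $\sC^i(s,z)=0$ for all $i \notin [p,q]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $e = \Sigma^{-q}s$ and $f = \Sigma^{d+1-p}s$. Construct the objects $u_j$ from $e$. The dual construction applied to $f$ gives objects $v_j$ which are iterated extensions of $f, \Sigma^d f, \ldots, \Sigma^{(j-1)d}f$. Set $\sF(s,p,q) = \add(u_j,v_j \mid j \geq 1)$.

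For $i \geq 1$ we have $\sC^i(e,f) = \sC^{i+d+1+q-p}(s,s) = 0$, and hence $\sC^i(u_j,v_{j'})=0$. Together with Lemma \ref{lem:fan}(i) and its dual, this proves (i). Part (ii) follows from Lemma \ref{lem:fan}(ii) and its dual, because $\sC^i(e,z) \cong \sC^{q+i}(s,z)$ and $\sC^i(z,f) \cong \sC^{p-i}(s,z)^\vee$.
\end{proof}

\section{The Calabi-Yau category of a graph}
\label{sec:graphs}

In this section $r$ is a given integer with $0 \leq r \leq d-3$, and $G$ is a simple graph with vertex set $I$ and a distinguished vertex $0$. Put $r_0 = r$, and $r_i = 0$ for $i \neq 0$.

\begin{Construction}
\label{con:category}
Orient the edges of $G$ so that none points to $0$. Form a quiver with vertices $x_i$ and $s_{i\alpha}$, for $i \in I$ and $\alpha \in \BN$. It has an arrow $x_i \to x_j$ for each edge oriented from $i$ to $j$, and an arrow $s_{i\alpha} \to x_i$ for each pair $(i,\alpha)$.

Let $\sB$ be the graded $k$-linear category whose objects are these vertices and whose morphisms have the following basis.
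\begin{itemize}
\item For each vertex $v$, the identity $1_v$ and an endomorphism $\omega_v$ of degree $d+1$.
\item For each arrow $a : v \to w$, a morphism $a : v \to w$ of degree $2$ and a morphism $a^* : w \to v$ of degree $d-1$.
\end{itemize}
We set $a^*a = \omega_v$ and $aa^* = \omega_w$. All other compositions of non-identity basis elements are zero. This is a graded version of a zigzag algebra; compare \cite{HK} and \cite{ST}.

View $\sB$ as a DG category with zero differential, and let $\sC$ be its perfect derived category \cite{K}. We write $v$ also for the module represented by $v$, so $\sC^i(v,w) = \sB(v,w)^i$. The category $\sC$ is algebraic, Hom-finite, and idempotent complete, hence Krull-Schmidt. It is generated by the vertices, and these are spherical.

Taking the coefficient of $\omega_v$ in a composition defines a non-degenerate pairing $\sB(w,v) \times \sB(v,w) \to k$. The pairing is graded symmetric, because each pair of dual basis elements has a member of even degree. So $\sB^\vee \cong \Sigma^{d+1}\sB$ as DG bimodules. For perfect modules there is the standard natural isomorphism between $\sC(y,z)^\vee$ and the space of morphisms $z \to y \otimes^{\mathrm{L}}_{\sB} \sB^\vee$. Hence $\sC$ is $(d+1)$-Calabi-Yau.
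\end{Construction}

\begin{Remark}
\label{rmk:minimal}
We use the following theorem of Schn\"urer \cite[thm.\ 1]{S}. Let $A$ be a non-negatively graded DG algebra such that $A^0$ is semisimple and killed by the differential. Then each perfect DG module is isomorphic in the derived category to one with a finite filtration whose successive subquotients are $\Sigma^{\ell_h}(L_h \otimes_{A^0} A)$, where the $L_h$ are simple $A^0$-modules and $\ell_1 \geq \ell_2 \geq \cdots$.

Each $z \in \sC$ is in the thick subcategory generated by finitely many vertices, and the theorem applies to the graded endomorphism algebra of their direct sum. So $z$ is isomorphic to a DG module $M$ whose underlying graded module is
\begin{equation}
\label{equ:minimal}
  \Sigma^{\ell_1}v_1 \oplus \cdots \oplus \Sigma^{\ell_n}v_n,
  \qquad \ell_1 \geq \cdots \geq \ell_n,
\end{equation}
and whose differential is a strictly triangular matrix. For $h' < h$, its entry from summand $h$ to summand $h'$ is an element of $\sB(v_h,v_{h'})$ of degree $1+\ell_{h'}-\ell_h \geq 1$.
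\end{Remark}

\begin{Definition}
\label{def:F}
Let $\sF$ be the additive closure of all the subcategories $\sF(s_{i\alpha},2-r_i,2)$, and put
\[
  X = \{\, \Sigma^\ell x_i \mid i \in I,\ 0 \leq \ell \leq r_i \,\}.
\]
\end{Definition}

\begin{Proposition}
\label{pro:perp}
The objects compatible with all of $\sF$ are precisely those of $\add(\sF,X)$. No member of $X$ is in $\sF$.
\end{Proposition}

\begin{proof}
There are no non-zero morphisms of any degree between distinct $s_{i\alpha}$. So Proposition \ref{pro:window} shows that any two objects of $\sF$ are compatible, and that an indecomposable $z \notin \sF$ is compatible with $\sF$ if and only if
\begin{equation}
\label{equ:window}
  \sC^*(s_{i\alpha},z) \mbox{ is concentrated in degrees } [2-r_i,2]
  \mbox{ for all } i, \alpha.
\end{equation}
The members of $X$ satisfy \eqref{equ:window}. They are not in $\sF$, since each object of $\sF$ receives non-zero graded morphisms from only finitely many $s_{i\alpha}$.

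Conversely, let $z$ be indecomposable and satisfy \eqref{equ:window}. Represent it by a DG module $M$ as in Remark \ref{rmk:minimal}. Fix $s = s_{i\alpha}$ and let $a : s \to x_i$ be the arrow. Let $V$ be the graded vector space with a basis element of degree $-\ell_h$ for each $h$ with $v_h = s$. Define $W$ in the same way from the $h$ with $v_h = x_i$. Then $\sC^*(s,z)$ is the cohomology of the complex
\[
  M(s) = V1_s \oplus Wa \oplus V\omega_s.
\]
The entries of the differential have positive degree. So it maps $V1_s$ into $Wa \oplus V\omega_s$, maps $Wa$ into $V\omega_s$, and kills $V\omega_s$.

{\em Step 1: If $v_h = x_i$, then $0 \leq \ell_h \leq r_i$.} The sum \eqref{equ:minimal} is finite, so we can choose $\alpha$ with $V=0$. Then $\sC^*(s,z) = Wa$, and \eqref{equ:window} gives the claim. As $W$ does not depend on $\alpha$, the space $Wa$ is concentrated in degrees $[2-r_i,2]$ for every $\alpha$.

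{\em Step 2: No $v_h$ is of the form $s_{i\alpha}$.} Assume that $V \neq 0$ for some $s = s_{i\alpha}$. Let $\mu$ and $\nu$ be the lowest and the highest degree of $V$.

Suppose $\mu < 1-r_i$. Then $Wa$ and $V\omega_s$ vanish in degree $\mu+1$, so $V^\mu 1_s$ consists of cycles. It contains no non-zero boundary. Hence $\sC^\mu(s,z) \neq 0$, contrary to \eqref{equ:window}.

Suppose $\nu > 2-d$. Then $V1_s$ and $Wa$ vanish in degree $\nu+d$, so the space of cycles $V^\nu\omega_s$ contains no non-zero boundary. Hence $\sC^{\nu+d+1}(s,z) \neq 0$, again contrary to \eqref{equ:window}.

We conclude that $1-r_i \leq \mu \leq \nu \leq 2-d$. This is impossible since $r_i \leq d-3$.

{\em Step 3: The differential of $M$ is zero.} By Steps 1 and 2, all summands in \eqref{equ:minimal} are in $X$. So the entries of the differential have degrees between $1$ and $r+1 \leq d-2$. A non-zero entry must therefore be a multiple of an arrow $v_h \to v_{h'}$, and it has degree $2$. Then $\ell_{h'} = \ell_h+1 > 0$, which forces $v_{h'} = x_0$. But there is no arrow $x_j \to x_0$.

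Hence $z$ is a direct sum of members of $X$, and being indecomposable, it is isomorphic to one of them.
\end{proof}

\begin{Remark}
\label{rmk:table}
The graded morphisms between members of $X$ can be read off from $\sB$. Let $0 \leq \ell,\ell' \leq r$, and let $i,j \in I \setminus \{0\}$ be distinct. The following table lists the degrees $n$ in which $\sC^n(y,y')$ is non-zero. In each such degree it is $1$-dimensional.
\[
\begin{array}{c|c|l}
  y & y' & n \\ \hline
  \Sigma^\ell x_0 & \Sigma^{\ell'}x_0 & \ell-\ell' \mbox{ and } \ell-\ell'+d+1 \\
  x_j & x_j & 0 \mbox{ and } d+1 \\
  \Sigma^\ell x_0 & x_j & \ell+2, \mbox{ if $0$ and $j$ are adjacent} \\
  x_j & \Sigma^\ell x_0 & d-1-\ell, \mbox{ if $0$ and $j$ are adjacent} \\
  x_i & x_j & \mbox{one of $2$ and $d-1$, if $i$ and $j$ are adjacent}
\end{array}
\]
Since $r \leq d-3$, the degrees in the last three rows lie in $[2,d-1]$. This has the following consequences for $y,y' \in X$.
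\begin{enumerate}
\item[(i)] If $y \neq y'$, then $\sC(y,y')=0$. In particular, $y \not\cong y'$.
\item[(ii)] Each $y$ is compatible with itself. Distinct $y$, $y'$ are incompatible if and only if they are shifts of the same vertex or of adjacent vertices, and then $\sum_{n=1}^d \dim_k \sC^n(y,y') = 1$.
\item[(iii)] We have $\sC^1(y,y') \neq 0$ only if $(y,y') = (\Sigma^{\ell+1}x_0,\Sigma^\ell x_0)$ for some $0 \leq \ell < r$.
\end{enumerate}
\end{Remark}

\begin{Lemma}
\label{lem:completions}
The weakly $d$-cluster tilting subcategories containing $\sF$ are precisely the $\add(\sF,S)$ where $S$ is a maximal set of pairwise compatible members of $X$.
\end{Lemma}

\begin{proof}
By Proposition \ref{pro:perp}, such a subcategory has the form $\add(\sF,S)$ with $S \subseteq X$. By the same proposition, the objects compatible with $\add(\sF,S)$ form $\add(\sF,S')$, where $S'$ consists of the members of $X$ compatible with all of $S$. Finally, $S = S'$ holds if and only if $S$ is a maximal set of pairwise compatible members.
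\end{proof}

{\bf Proof of Theorem E. }
Take $r=0$, so $X = \{ x_i \mid i \in I \}$. By Remark \ref{rmk:table}(ii), the sets of pairwise compatible members of $X$ are the independent sets of $G$. Now apply Lemma \ref{lem:completions}.
\hfill $\Box$

\section{Proofs of Theorems A, B, and C}
\label{sec:proofs}

{\bf Proof of Theorem A. }
We have $|J| \geq r+1 \geq d-1$, so Proposition \ref{pro:exhaust} applies. A weakly $d$-cluster tilting subcategory which contains $\sD$ is contained in $\sZ$, so it is obtained from $\sD$ by adding some of the $t_j$. At least one must be added because $t \in \sZ$ and $t \notin \sD$. At most one can be added because non-isomorphic complements are incompatible. In particular, $m=r$.

Lemma \ref{lem:period}(i) gives $r \leq d$, with equality if and only if $J = \BZ$. The final statement follows from Lemmas \ref{lem:strong} and \ref{lem:period}(i).
\hfill $\Box$

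{\bf Proof of Theorem B. }
Choose a set $I \ni 0$ such that $r + |I \setminus \{0\}| = m$. Let $G$ be the complete graph on $I$, and form $\sC$, $\sF$, $X$ as in Section \ref{sec:graphs}. By Remark \ref{rmk:table}(ii), distinct members of $X$ are incompatible. So Lemma \ref{lem:completions} shows that $\sT = \add(\sF,x_0)$ is weakly $d$-cluster tilting. For $t = x_0$ we have $\sD = \sF$, and the complements are precisely the members of $X$. Hence there are $m$ mutations.

By Remark \ref{rmk:shift}, we have $t_\ell = \Sigma^\ell x_0$ for $0 \leq \ell \leq r$. A predecessor $y$ of $t_0$ would be a member of $X$ with $\sC^1(t_0,y) \neq 0$. A successor $y$ of $t_r$ would be a member of $X$ with $\sC^1(y,t_r) \neq 0$. Both are excluded by Remark \ref{rmk:table}(iii). So $J = \{0,\ldots,r\}$, and precisely $r$ mutations are reachable.

The members of $X$ are spherical, and Remark \ref{rmk:table}(i) and (ii) give the stated properties of the morphism spaces. In particular, each non-invertible morphism between complements is zero, so there are no loops at $t$.
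\hfill $\Box$

{\bf Proof of Theorem C. }
We always have $m \geq r$, so the conditions are necessary by Theorem A. The pairs with $r \leq d-3$ are realised by Theorem B.

Let $0 \leq \ell \leq d-1$. The proof of \cite[thm.\ B]{HJ} gives a weakly $d$-cluster tilting subcategory and an indecomposable object $t$ for which the complements are the arcs $(p,p+d+1)$ with $0 \leq p \leq \ell$. These are the objects $\Sigma^{-p}t$, and $t$ is spherical by \cite[prop.\ 1.6]{HJ}. By Remark \ref{rmk:shift} they are consecutive terms of the exchange sequence. There are no further terms, by \eqref{equ:nonzero} and because $\ell+1 \leq d$. As $t$ is spherical, there are no loops. This realises $(r,m) = (\ell,\ell)$.

Finally, let $\sC$ be the $d$-cluster category of type $A_1$. Its indecomposable objects are $\Sigma^j t$ for $j \in \BZ/(d+1)$, and all non-invertible morphisms between them are zero. For $\sT = \add(t)$, each of them is a complement, and all occur in the exchange sequence. This realises $(r,m) = (d,d)$.
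\hfill $\Box$

\end{document}
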